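\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Id}{Id}

\title{The membrane limit of non-Euclidean Mooney--Rivlin\\ and Ogden materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Membrane theories have been derived by $\Gamma$-convergence for energy densities that, away from small determinants, are comparable to a power of the deformation gradient. This excludes standard models of rubber, such as the Mooney--Rivlin model, which penalize length and area separately. We derive the membrane limit for densities that grow like $|df|^p+|\cof df|^q$, with $p\ge2$ and $q\le 2p$. The threshold $p=2$ is sharp. The body carries an arbitrary Riemannian metric and may be inhomogeneous, and its configurations may be constrained to preserve orientation or volume. For densities of $p$-growth the theorem holds in every dimension and codimension. The main new tool is a Lipschitz truncation of maps of surfaces that bounds the derivative and the area element at independent levels.
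\end{abstract}

\noindent\textbf{Keywords:} Incompatible elasticity; Membranes; Gamma-convergence; Polyconvex growth; Lipschitz truncation

\section{Introduction}

A body that grows or swells unevenly may have no stress-free shape. Non-Euclidean elasticity describes such a body as a Riemannian manifold, and assigns to each map of the manifold into Euclidean space an energy that measures its distortion \cite{ESK}. Many of the bodies to which this theory is applied, such as gels, elastomers and tissues, are thin, soft and nearly incompressible. When they are stretched, one expects them to obey a membrane theory, in which the energy depends on the first derivative of a map of the mid-surface.

Rigorous derivations of such theories began with Acerbi, Buttazzo and Percivale \cite{ABP} for strings and Le Dret and Raoult \cite{LR95,LR96} for membranes. Kupferman and Maor \cite{KM} treated Riemannian bodies of any dimension and codimension. Their energy density is finite, has $p$-growth, satisfies a Lipschitz condition, and is invariant under parallel transport across the thickness. For flat membranes in $\R^3$, the constraint $\det df>0$ was included by Ben Belgacem \cite{BB} and by Anza Hafsa and Mandallena \cite{AM08,AM09}, and the constraint $\det df=1$ by Trabelsi \cite{Tra} and by Conti and Dolzmann \cite{CD}; see \cite{EK} for incompressible strings. More recent work adds fracture \cite{ARS,MR} or describes the limit by Young measures \cite{NPP}.

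In these membrane theorems the density $W(\Phi)$ is bounded above and below by the same power of $|\Phi|$, at least on the set $\det\Phi=1$. This fails for one of the most common models of rubber, the Mooney--Rivlin density
\begin{equation}\label{eq:MR}
W(\Phi)=\begin{cases}c_1(|\Phi|^2-3)+c_2(|\cof\Phi|^2-3)&\det\Phi=1,\\ \infty&\text{otherwise},\end{cases}
\qquad c_1,c_2>0.
\end{equation}
Indeed, it grows like $t^2$ under the uniaxial stretch $\operatorname{diag}(t,t^{-1/2},t^{-1/2})$, and like $t^4$ under the biaxial stretch $\operatorname{diag}(t,t,t^{-2})$. The same happens for many of the Ogden densities \cite{Ogd} to which Ball's existence theory \cite{Ball} applies. The difficulty is that the area element is a nonlinear function of the derivative. Mollification, cut-off and the usual Lipschitz truncation give no control of it beyond the trivial one, and these operations underlie both halves of the $\Gamma$-convergence proof. See \cite{Mal,HM} for the related problem of approximating a map together with its minors.

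This paper derives the membrane limit for such materials. Let $\Omega_h$ be the tubular neighborhoods of a submanifold $\cS$ of a Riemannian manifold. We show that
\[
I_h(f)=\fint_{\Omega_h}W(df)\qquad\text{$\Gamma$-converges to}\qquad I(F)=\fint_\cS QW_0(dF),
\]
where $W_0$ is obtained by minimizing $W$ over normal derivatives and $QW_0$ is its quasiconvex envelope. For a surface in a three-dimensional body, $W$ may grow like $|\Phi|^p+|\cof\Phi|^q$ with $p\ge2$ and $q\le2p$. The limit is then finite on a nonlinear class: the $W^{1,p}$ maps whose area element is in $L^q$. The theorem also extends \cite{KM} in every dimension and codimension. It allows both determinant constraints, needs an upper bound on $W$ only where $\det\Phi=1$, and needs neither the Lipschitz condition nor homogeneity. To our knowledge, the result for \eqref{eq:MR} is new even for a flat Euclidean sheet.

The main new ingredient is a truncation theorem (Theorem~\ref{thm:trunc}). It modifies a $W^{1,2}$ map of a surface on a small set, so that its derivative is bounded by $Ca$ and its area element by $Cb$, where $b$ may be much smaller than $a^2$. It rests on a filling theorem: an $L$-Lipschitz loop that bounds a disc of area $A$ has a $CL$-Lipschitz extension whose area element is \emph{pointwise} at most $3A$. The corresponding statement for the \emph{total} area is a recent theorem of Lytchak and Stadler \cite{LS}, and we pass from it to the pointwise bound by optimal transport. The determinant constraints are handled by a quantitative form of the corrugations of Kuiper and Gromov.

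\section{Problem statement and main results}

\subsection{Modeling of slender bodies}

We use the geometric setting of \cite{KM}. Let $(\cM,\mathfrak g)$ be a smooth oriented Riemannian $n$-manifold. Let $\cS\subset\cM$ be a smooth compact oriented submanifold of dimension $m\ge1$ and codimension $k\ge1$, whose boundary is Lipschitz or empty. A map on $\cS$ is called smooth if it extends smoothly to a neighborhood. By doubling a slightly larger manifold, we also regard $\cS$ as a domain in a closed Riemannian $m$-manifold $\Sigma$.

Let $\pi:N\cS\to\cS$ be the normal bundle. For $h\le h_0$, with $h_0$ small, the exponential map identifies
\[
\Omega_h=\{\xi\in N\cS:|\xi|<h\}
\]
with a subset of $\cM$. Integrals are taken with respect to Riemannian volume, and $\fint$ denotes an average. If $d\xi$ is Lebesgue measure on the fibers, then
\begin{equation}\label{eq:vol}
d\mathrm{vol}_{\cM}=\mu\;d\mathrm{vol}_\cS\,d\xi,\qquad \text{$\mu$ smooth},\quad \mu|_\cS=1.
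\end{equation}
For $x\in\cS$, a linear map $\Phi:T_x\cM\to\R^n$ splits into tangential and normal parts, $\Phi=\Phi^\parallel\oplus\Phi^\perp$.

\subsection{Configurations and boundary conditions}

Let $\Delta$ be one of the sets
\[
\R,\qquad(0,\infty),\qquad\{1\}.
\]
They correspond to unconstrained, orientation-preserving and incompressible materials. Denote by $\cD$ the set of $\Phi\in T^*\cM\otimes\R^n$ over $\overline\Omega_{h_0}$ with $\det\Phi\in\Delta$. Determinants are computed in oriented orthonormal frames.

We fix a smooth map $f_0:\overline\Omega_{h_0}\to\R^n$ with $\det df_0\in\Delta$, and write $F_0=f_0|_\cS$ and $\Phi_0=(df_0)|_\cS$. The body is clamped along $\Gamma_h=\Omega_h\cap\pi^{-1}(\partial\cS)$:
\[
\begin{aligned}
W^{1,p}_{bc}(\Omega_h)&=\{f\in W^{1,p}(\Omega_h;\R^n): f=f_0\text{ on }\Gamma_h\},\\
W^{1,p}_{bc}(\cS)&=\{F\in W^{1,p}(\cS;\R^n): F=F_0\text{ on }\partial\cS\}.
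\end{aligned}
\]
Free boundaries, and the less regular data allowed in \cite{KM}, are treated in Section~\ref{sec:disc}.

\subsection{The energy functional}

For a linear map $A$ between Euclidean spaces, let $|A|$ be its Hilbert--Schmidt norm, and let
\[
J(A)=|\Lambda^2A|
\]
be the norm of the vector of its $2\times2$ minors. If the domain of $A$ is two-dimensional, $J(A)$ is the factor by which $A$ multiplies area. For a $3\times 3$ matrix, $J(A)=|\cof A|$. Growth is measured by a function $E$ of one of two types:
\begin{itemize}
\item[(a)] $E(A)=|A|^p$, where $1<p<\infty$ and $m,k$ are arbitrary;
\item[(b)] $E(A)=|A|^p+J(A)^q$, where $m=2$, $k$ is arbitrary, $2\le p<\infty$ and $1<q\le\frac{n-1}{n-2}\,p$.
\end{itemize}
The energy density $W$ is a function on $T^*\cM\otimes\R^n$ over $\overline\Omega_{h_0}$, with values in $(-\infty,\infty]$. We assume that for some $\alpha,\beta,C>0$:
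\begin{enumerate}
\item Regularity: $W$ is lower-semicontinuous, it is finite exactly on $\cD$, and $W|_\cD$ is continuous.
\item Coercivity: $W(\Phi)\ge\alpha E(\Phi)-\beta$ for every $\Phi$.
\item Growth: $W(\Phi)\le C(1+E(\Phi))$ whenever $\det\Phi=1$.
\end{enumerate}
The energy of $f\in L^p(\Omega_h;\R^n)$ is
\[
I_h(f)=\begin{cases}\fint_{\Omega_h}W(df)&f\in W^{1,p}_{bc}(\Omega_h),\\ \infty&\text{otherwise}.\end{cases}
\]

For example, let $n=3$ and $m=2$. The density \eqref{eq:MR} is of type (b) with $p=q=2$. More generally, in terms of the singular values $s_1,s_2,s_3$ of $\Phi$, an Ogden density is a finite sum
\[
\sum_i a_i\,(s_1^{p_i}+s_2^{p_i}+s_3^{p_i})+\sum_j b_j\big((s_1s_2)^{q_j}+(s_2s_3)^{q_j}+(s_3s_1)^{q_j}\big)+\theta(\det\Phi)
\]
with $p_i,q_j\ge1$. Let $a_i,b_j$ be positive continuous functions of position, and let $\theta$ be continuous and bounded below on $(0,\infty)$, with $\theta(0^+)=\infty$. The assumptions hold if $p=\max p_i\ge2$ and $q=\max q_j\le2p$; when $q=1$ the density is of type (a). For incompressible materials it suffices that $\max(p,q/2)\ge2$. Indeed, $\det\Phi=1$ implies $|\Phi|\le C|\cof\Phi|^2$, so $p$ may be replaced by $\max(p,q/2)$.

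\subsection{Main result}

For $A\in T_x^*\cS\otimes\R^n$ set
\[
W_0(A)=\inf\{W(A\oplus r): r\in N_x^*\cS\otimes\R^n\}.
\]
Under either determinant constraint, $W_0(A)=\infty$ unless $A$ is injective. On each fiber, let $QW_0$ be the supremum of the continuous real-valued quasiconvex functions that lie below $W_0$.

For $f_h\in L^p(\Omega_h;\R^n)$ and $F\in L^p(\cS;\R^n)$, we write $f_h\to F$ if $\fint_{\Omega_h}|f_h-F\circ\pi|^p\to0$.

\begin{theorem}\label{thm:main}
Under assumptions 1--3, $I_h$ $\Gamma$-converges as $h\to0$ to
\[
I(F)=\begin{cases}\fint_\cS QW_0(dF)&F\in W^{1,p}_{bc}(\cS),\\ \infty&\text{otherwise}.\end{cases}
\]
That is, $\liminf I_h(f_h)\ge I(F)$ whenever $f_h\to F$, and for every $F\in L^p(\cS;\R^n)$ there are $f_h\to F$ with $I_h(f_h)\to I(F)$. The latter can be chosen smooth. Moreover, $I(F)<\infty$ if and only if $F\in W^{1,p}_{bc}(\cS)$ and $E(dF)\in L^1(\cS)$.
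\end{theorem}

Assumption 3 and the upper bound on $q$ are used only to prove that $QW_0\le C(1+E)$, and may be replaced by this inequality.

\begin{corollary}\label{cor:main}
Suppose that every component of $\cS$ has non-empty boundary. If $I_h(f_h)-\inf I_h\to0$, then every sequence $h\to0$ has a subsequence along which $f_h$ converges to a minimizer of $I$. Furthermore, $\inf I_h\to\min I$, and the infimum of $I_h$ over smooth configurations has the same limit.
\end{corollary}

\section{Preliminaries}

Adding a constant to $W$, we assume from now on that $W\ge0$.

\subsection{Convergence in tubular neighborhoods}

For a map $f_h$ on $\Omega_h$, define $\hat f_h(\xi)=f_h(h\xi/h_0)$ on $\Omega_{h_0}$. The following facts are proved in \cite[Section 3.2]{KM}.

\begin{lemma}\label{lem:compact}
We have $f_h\to F$ if and only if $\hat f_h\to F\circ\pi$ in $L^p(\Omega_{h_0})$. If $\fint_{\Omega_h}|df_h|^p$ is bounded, then $d\hat f_h$ is bounded in $L^p$. If in addition $\hat f_h$ is bounded in $L^p$, then a subsequence converges weakly in $W^{1,p}(\Omega_{h_0})$ to $F\circ\pi$, for some $F\in W^{1,p}(\cS;\R^n)$.
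\end{lemma}

\subsection{Quasiconvexity}

For a bounded open set $Y\subset\R^m$, let $\cA(Y)$ consist of the Lipschitz maps $\varphi:\R^m\to\R^n$ that vanish outside $Y$ and whose gradient is constant on each of finitely many disjoint open sets that cover almost all of $Y$.

\begin{lemma}\label{lem:env}
In any local coordinates on $\cS$, with $Y$ the unit cube,
\begin{equation}\label{eq:env}
QW_0(A)=\inf_{\varphi\in\cA(Y)}\fint_YW_0(A+\nabla\varphi(y))\,dy,
\end{equation}
where the base point of $A$ is held fixed. The function $QW_0$ is continuous and quasiconvex on each fiber, is upper-semicontinuous on $T^*\cS\otimes\R^n$, and satisfies
\begin{equation}\label{eq:bounds}
\alpha E(A)-\beta\le QW_0(A)\le C(1+E(A)).
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:qc}. We also use the theorem of Acerbi and Fusco \cite{AF}: if $U$ is a Carath\'eodory integrand, quasiconvex on each fiber, and $0\le U(A)\le C(1+|A|^P)$ with $1<P<\infty$, then $\int_VU(dv)$ is sequentially weakly lower-semicontinuous on $W^{1,P}(V)$ for every coordinate ball $V$. By Lemma~\ref{lem:env} this applies to $QW_0$ with $P$ large. Hence
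\begin{equation}\label{eq:lsc}
v_j\overset{*}{\rightharpoonup}v\ \text{ in }W^{1,\infty}(V)\quad\Longrightarrow\quad\int_VQW_0(dv)\le\liminf_j\int_VQW_0(dv_j).
\end{equation}

\subsection{Fillings with bounded area element}

Let $\D\subset\R^2$ be the closed unit disc, and write $\Area(u)=\int_\D J(\nabla u)$. If maps with bounded Lipschitz constants converge uniformly, their minors converge weakly-$*$ in $L^\infty$. Therefore upper bounds on $\Area(u)$ and on $\|J(\nabla u)\|_\infty$ pass to such limits.

\begin{proposition}[Lytchak and Stadler \cite{LS}]\label{prop:LS}
Let $u:\D\to\R^n$ be Lipschitz, and suppose that $\gamma=u|_{\partial\D}$ is $L$-Lipschitz. Then $\gamma$ has a $CL$-Lipschitz extension $w:\D\to\R^n$ with $\Area(w)\le\Area(u)$, where $C$ is universal.
\end{proposition}

In \cite{LS} this is proved with $C=5$. We do not need the value of the constant, and Appendix~\ref{app:disc} derives the proposition from classical results.

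The next lemma lets us spread the area of $w$ evenly without losing the Lipschitz bound. It combines Brenier's theorem with Minty's parametrization of a monotone graph \cite{Min}. The map $\phi$ is the inverse of a displacement of the kind studied by McCann \cite{McC}. For a different approach to planar Jacobian inequalities, see \cite{FK}.

\begin{lemma}\label{lem:spread}
Let $\rho\ge0$ be a bounded Borel function on $\R^2$ with compact support. There is a $1$-Lipschitz map $\phi:\R^2\to\R^2$ such that $|\phi(y)-y|\le1$ for all $y$, and
\[
\rho(\phi(y))\,|\det\nabla\phi(y)|\le\frac1\pi\int\rho\qquad\text{for a.e. }y.
\]
\end{lemma}

\begin{proof}
Let $\kappa=\frac1\pi\int\rho$. If $\kappa=0$, take the identity. Otherwise, by Brenier's theorem \cite{Bre}, there is a convex function $g:\R^2\to\R$ whose gradient pushes $\rho\,dx$ forward to $\kappa$ times Lebesgue measure on $\D$. It can be taken to be a supremum of affine functions with slopes in $\D$, so that $\partial g(x)\subset\D$ for every $x$.

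Let $\phi(y)$ be the minimizer of $x\mapsto g(x)+\frac12|x-y|^2$, and let $\psi(y)=y-\phi(y)$. Then $\psi(y)\in\partial g(\phi(y))$, so $|\psi|\le1$. Monotonicity of $\partial g$ gives
\[
|\phi(y)-\phi(y')|^2+|\psi(y)-\psi(y')|^2\le|y-y'|^2.
\]
Thus both $\phi$ and $\psi$ are $1$-Lipschitz.

At almost every $x$ the function $g$ is differentiable. Such an $x$ has exactly one preimage $y$ under $\phi$, and $\nabla g(x)=\psi(y)$. For compact $Y\subset\R^2$, the area formula therefore yields
\[
\int_Y\rho(\phi)\,|\det\nabla\phi|=\int_{\phi(Y)}\rho\le\int_{(\nabla g)^{-1}(\psi(Y))}\rho=\kappa|\psi(Y)|\le\kappa|Y|.
\]
Since $Y$ is arbitrary, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:fill}
Let $u:\D\to\R^n$ be Lipschitz, and suppose that $\gamma=u|_{\partial\D}$ is $L$-Lipschitz. Then $\gamma$ has a Lipschitz extension $v:\D\to\R^n$ such that, with a universal constant $C$,
\[
|\nabla v|\le CL\qquad\text{and}\qquad J(\nabla v)\le3\Area(u)\qquad\text{a.e.}
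\]
\end{theorem}

\begin{proof}
Take $w$ from Proposition~\ref{prop:LS}, and extend it by $w(z)=\gamma(z/|z|)$ for $|z|>1$. The extension is $CL$-Lipschitz. Let $\rho=J(\nabla w)$ where $w$ is differentiable and $\rho=0$ elsewhere. Then $\rho$ vanishes outside $\D$. Let $\phi$ be given by Lemma~\ref{lem:spread}.

Choose a $1$-Lipschitz function $0\le\chi\le1$ that equals $1$ for $|y|\le2$ and $0$ for $|y|\ge3$. Set
\[
\tilde\phi(y)=y+\chi(y)(\phi(y)-y),\qquad v(z)=w(\tilde\phi(3z)).
\]
Then $v$ is $CL$-Lipschitz and equals $\gamma$ on $\partial\D$. We have
\[
J(\nabla(w\circ\tilde\phi))=\rho(\tilde\phi)\,|\det\nabla\tilde\phi|\qquad\text{a.e.}
\]
Indeed, by the area formula, $w$ is differentiable at $\tilde\phi(y)$ for almost every $y$ at which $\nabla\tilde\phi$ is invertible. At almost every other point, $\nabla(w\circ\tilde\phi)$ vanishes on the kernel of $\nabla\tilde\phi$, so both sides are zero.

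For $|y|>2$ we have $|\tilde\phi(y)|>1$, so the right-hand side vanishes. For $|y|<2$ it is at most $\Area(w)/\pi$. Hence $J(\nabla v)\le\frac9\pi\Area(u)$.
\end{proof}

\subsection{Lipschitz truncation}

Let $Me(x)=\sup_{r>0}\fint_{B(x,r)}|e|$ be the maximal function on the closed manifold $\Sigma$. The operator $M$ is of weak type $(1,1)$ and is bounded on $L^s$ for $s>1$. Functions defined on a subset of $\Sigma$ are extended by zero. We fix open sets $V,V'\subset\Sigma$ with $\overline V\subset V'$, allowing $V=V'=\Sigma$.

\begin{theorem}\label{thm:trunc}
Let $\dim\Sigma=2$. There are $\e_0,C>0$, depending only on $\Sigma,V,V'$, with the following property. Let $u\in W^{1,2}(V';\R^n)$ and $a,b>0$, and suppose that
\[
e=\frac{|du|}a+\frac{J(du)}b\qquad\text{satisfies}\qquad\int_{V'}e<\e_0.
\]
Then there is $v\in W^{1,\infty}(V;\R^n)$ that equals $u$ a.e.\ on $V\cap\{Me\le1\}$ and satisfies
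\[
|dv|\le Ca\qquad\text{and}\qquad J(dv)\le Cb\qquad\text{a.e. in }V.
\]
\end{theorem}

\begin{proof}
Enlarging $V$, we may assume that it is a finite union of small balls. We first suppose that $u$ is smooth, and construct $v$ equal to $u$ on $V\cap Z$, where $Z$ is the closed set $\{Me\le2\}$.

The weak type inequality gives $|\Sigma\setminus Z|\le C\e_0$, hence $\dist(\cdot,Z)\le C\sqrt{\e_0}$. All paths and balls used below have size $O(\sqrt{\e_0})$ and lie within distance $O(\sqrt{\e_0})$ of $V$. For small $\e_0$, each of them therefore lies in a strongly convex ball contained in $V'$.

\emph{Joining points of $Z$.} Let $x,x'\in Z$ be at a small distance $r>0$, and let $[x,z]$ denote the geodesic segment. Polar coordinates and a decomposition into dyadic annuli give
\[
\int_{B(x,2r)}\Big(\int_{[x,z]}e\,ds\Big)dz\le Cr^2\int_{B(x,2r)}\frac{e(z)}{\dist(x,z)}\,dz\le Cr^3Me(x).
\]
The same holds for $x'$. Averaging over $z\in B(x,r)$, we find a broken geodesic $P(x,x')=[x,z]\cup[z,x']$ of length at most $3r$ such that
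\begin{equation}\label{eq:path}
|u(x)-u(x')|\le\int_{P(x,x')}|du|\,ds\le Ca\dist(x,x').
\end{equation}
When $x=x'$ we use the constant path.

\emph{A Whitney decomposition.} Triangulate $\Sigma$ and cut each triangle into three quadrilaterals. This identifies $\Sigma$, in a bi-Lipschitz way, with a finite complex of unit squares. Consider the closed dyadic squares $K$ in this complex that are maximal subject to $\ell_K\le\dist(K,Z)$, where $\ell_K$ is the side length. They have disjoint interiors and form a locally finite cover of $\Sigma\setminus Z$. By maximality,
\begin{equation}\label{eq:whitney}
\ell_K\le\dist(x,Z)\le C\ell_K\qquad\text{for }x\in K.
\end{equation}
In particular, squares that touch have comparable sides. Call the corners of all these squares \emph{vertices}. They divide each $\partial K$ into at most $C$ \emph{edges}, whose lengths are comparable to $\ell_K$. From now on we consider only the squares that meet $V$.

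\emph{Definition on the edges.} For each vertex $y$ choose a nearest point $y^*\in Z$. Map each edge $[y_1,y_2]$ onto the path $P(y_1^*,y_2^*)$, with constant speed for the metric $du\cdot du+a^2\mathfrak g_\Sigma$. The choice is made once for each edge. This defines a continuous map $c$ from the union of the edges into $V'$, and we set $v=u\circ c$ there.

By \eqref{eq:path} and \eqref{eq:whitney}, the path assigned to an edge of $K$ has length at most $Ca\ell_K$ in this metric. Thus on $\partial K$ the map $c$ is $C$-Lipschitz and $v$ is $Ca$-Lipschitz.

\emph{Definition on the squares.} The loop $c|_{\partial K}$ consists of at most $C$ geodesic segments, and lies in a ball $B(o,C\ell_K)$ with $o\in Z$. Identify $K$ with $\D$ by a dilation and a fixed bi-Lipschitz map, and extend $c$ by the geodesic cone
\[
\hat c(s\zeta)=\exp_o\big(s\exp_o^{-1}c(\zeta)\big),\qquad 0\le s\le1,\quad\zeta\in\partial\D.
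\]
Each segment of the loop either lies on a geodesic through $o$, or meets every ray from $o$ at most once. Accordingly, $\hat c$ maps the corresponding sector of $\D$ either into a null set or injectively. So almost every point has at most $C$ preimages under $\hat c$, and
\[
\Area(u\circ\hat c)\le C\int_{B(o,C\ell_K)}J(du)\le Cb\,\ell_K^2\,Me(o)\le Cb\,\ell_K^2.
\]
Apply Theorem~\ref{thm:fill} to $u\circ\hat c$ with $L=Ca\ell_K$, and transfer the result back to $K$. This extends $v|_{\partial K}$ to a $Ca$-Lipschitz map on $K$ with $J(dv)\le Cb$.

\emph{Gluing.} Set $v=u$ on $V\cap Z$. Let $x'\in V\cap Z$ and let $x$ be close to $x'$. If $x\in Z$, then \eqref{eq:path} applies. If $x\in K$ and $y$ is a corner of $K$, then $v(y)=u(y^*)$ and $\ell_K\le\dist(x,x')$, so
\[
|v(x)-v(x')|\le|v(x)-v(y)|+|u(y^*)-u(x')|\le Ca\dist(x,x').
\]
Hence the pointwise Lipschitz constant of $v$ is at most $Ca$ at points of $V\cap Z$. The same holds at points of $V\setminus Z$, by local finiteness. Thus $v$ is locally Lipschitz and $|dv|\le Ca$. Almost everywhere on $V\cap Z$ we have $dv=du$ and $e\le Me\le2$, so $J(dv)\le2b$ there. This settles the smooth case.

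\emph{General $u$.} Choose smooth $u_j\to u$ in $W^{1,2}(V')$. The minors are quadratic in $du_j$, so the corresponding functions $e_j$ converge to $e$ in $L^1$. Along a subsequence, $u_j\to u$ and $M(e_j-e)\to0$ almost everywhere. Therefore almost every point of $\{Me\le1\}$ lies in $\{Me_j\le2\}$ for all large $j$. The truncations $v_j$ of $u_j$ thus converge to $u$ a.e.\ on $V\cap\{Me\le1\}$. For small $\e_0$, this set has positive measure in each of the balls that make up $V$. By the Arzel\`a--Ascoli theorem, a subsequence of $v_j$ converges uniformly, and its limit $v$ inherits both bounds.
\end{proof}

The following corollary covers both types of growth. Let $s=p$ in case (a) and $s=\min(p,q)$ in case (b). For $u\in W^{1,p}(V';\R^n)$ set
\[
g_u=(|u|^p+E(du))^{1/s},\qquad N(u)=\int_{V'}g_u^s,\qquad H_u=(Mg_u)^s.
\]
Since $s>1$,
\begin{equation}\label{eq:H}
\int_\Sigma H_u\le CN(u).
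\end{equation}

\begin{corollary}\label{cor:trunc}
There is a constant $C$, independent of $u$, such that for every $\lambda>CN(u)$ there is $u^\lambda\in W^{1,\infty}(V;\R^n)$ with
\[
E(du^\lambda)\le C\lambda\quad\text{a.e. in }V,\qquad u^\lambda=u\quad\text{a.e. in }V\cap\{H_u\le\lambda\}.
\]
\end{corollary}

\begin{proof}
Case (a) is the classical truncation \cite{AF}. If $\chi\in C_c^\infty(V')$ equals $1$ on $V$, then $\chi u$ is $C\lambda^{1/p}$-Lipschitz on $\{H_u\le\lambda\}$ minus a null set, and we extend it from that set.

In case (b), apply Theorem~\ref{thm:trunc} with $a=4\lambda^{1/p}$ and $b=4\lambda^{1/q}$. By H\"older's inequality,
\[
\int e\le C(N(u)/\lambda)^{1/p}+C(N(u)/\lambda)^{1/q},
\]
which is less than $\e_0$ when $\lambda$ exceeds a large multiple of $N(u)$. Both $t^{1/p}$ and $t^{1/q}$ are at most $1+t^{1/s}$, so $e\le\frac12(1+\lambda^{-1/s}g_u)$. Hence $Me\le1$ on $\{H_u\le\lambda\}$.
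\end{proof}

\begin{proposition}\label{prop:dense}
Let $F\in W^{1,p}_{bc}(\cS)$ with $E(dF)\in L^1$. There are smooth maps $F_j$, each equal to $F_0$ near $\partial\cS$, such that $F_j\to F$ in $W^{1,p}$ and, in case (b), $\Lambda^2dF_j\to\Lambda^2dF$ in $L^q$. In particular, $I(F_j)\to I(F)$.
\end{proposition}

\begin{proof}
This mode of convergence is metrizable, so we may approximate in stages.

First we make $F$ Lipschitz near $\partial\cS$. Take a bi-Lipschitz collar $\partial\cS\times[0,1]$ of the boundary. On the layer $0\le\tau\le2t$, replace $F$ by
\[
F_t(y,\tau)=\begin{cases}F_0(y)&0\le\tau\le t,\\ F(y,2(\tau-t))&t\le\tau\le2t.\end{cases}
\]
The traces match. The integral of $|F_t|^p+E(dF_t)$ over the layer is at most $Ct+C\int_{\{\tau<2t\}}(|F|^p+E(dF))$, which tends to zero with $t$.

Next we make $F$ Lipschitz everywhere. Extend $F$ to $\Sigma$ by a smooth extension of $F_0$, and apply Corollary~\ref{cor:trunc} with $V=V'=\Sigma$. The function $g_F$ is integrable and is bounded near $\partial\cS$, so $H_F$ is bounded on a smaller neighborhood of $\partial\cS$. For large $\lambda$, therefore, $F^\lambda=F$ on that neighborhood. Moreover, by \eqref{eq:H},
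\[
\int_{\{H_F>\lambda\}}E(dF^\lambda)\le C\lambda\,|\{H_F>\lambda\}|\to0\qquad\text{as }\lambda\to\infty.
\]
Together with the Poincar\'e inequality, this gives the required convergence of $F^\lambda$ to $F$.

Finally, if $F$ is Lipschitz, cut off $F-F_0$ near $\partial\cS$ and mollify. The resulting maps converge uniformly, and their derivatives are uniformly bounded and converge in measure.

The last assertion follows from \eqref{eq:bounds}, the continuity of $QW_0$ on fibers, and Vitali's convergence theorem.
\end{proof}

\subsection{Framed configurations}

A \emph{framed configuration} is a pair consisting of a smooth map $G:\cS\to\R^n$ and a smooth section $\Phi$ of $\cD$ over $\cS$, such that
\[
\Phi^\parallel=dG\quad\text{on }\cS,\qquad (G,\Phi)=(F_0,\Phi_0)\quad\text{near }\partial\cS.
\]
Such a pair can be thickened. For incompressible materials we use a radial version of the correction of Conti and Dolzmann \cite{CD}.

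\begin{lemma}\label{lem:thick}
For every framed configuration $(G,\Phi)$ there is a smooth map $f$ on some $\Omega_{h_1}$ such that $f|_{\Omega_h}\to G$ and $I_h(f)\to\fint_\cS W(\Phi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:vol} and the continuity of $W|_\cD$, it suffices to find a smooth $f$ with $\det df\in\Delta$, with $f=f_0$ on $\Gamma_{h_1}$, and with $(f,df)=(G,\Phi)$ on $\cS$. If $\Delta$ is open, we may take
\[
\tilde f(\xi)=f_0(\xi)+(G-F_0)(\pi\xi)+(\Phi^\perp-\Phi_0^\perp)_{\pi\xi}(\xi).
\]

If $\Delta=\{1\}$, let $\tilde\mu=\mu\det d\tilde f$, and define $t=t(\xi)$ by
\[
\int_0^t\tilde\mu(\tau\xi)\,\tau^{k-1}d\tau=\int_0^1\mu(\tau\xi)\,\tau^{k-1}d\tau.
\]
Since $\mu=\tilde\mu=1$ on $\cS$, the implicit function theorem gives a unique smooth solution close to $1$ on some $\Omega_{h_1}$. It equals $1$ on $\cS$. It also equals $1$ near $\Gamma_{h_1}$, where $\tilde\mu=\mu$. The map $\Theta(\xi)=t(\xi)\xi$ preserves the rays in each fiber, and $d\Theta=\Id$ on $\cS$.

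For $\xi=r\zeta$ with $|\zeta|=1$, the equation for $t$ reads
\[
\int_0^{tr}\tilde\mu(\tau\zeta)\,\tau^{k-1}d\tau=\int_0^r\mu(\tau\zeta)\,\tau^{k-1}d\tau.
\]
Differentiation in $r$ gives $(\tilde\mu\circ\Theta)\,t^{k-1}\partial_r(tr)=\mu$. The factor $t^{k-1}\partial_r(tr)$ is the Jacobian of $\Theta$ with respect to $d\mathrm{vol}_\cS\,d\xi$. Hence $f=\tilde f\circ\Theta$ satisfies $\det df=1$.
\end{proof}

The next lemma restores the condition $\Phi^\parallel=dG$ where it fails. It is an instance of Gromov's convex integration \cite{Gro}, with Kuiper-type corrugations as in \cite{CDS}. We give the proof because we need bounds that do not depend on the set $O$ or on the derivatives of $\Phi$.

\begin{lemma}\label{lem:corr}
Let $\cK$ be a compact subset of $\{\det>0\}\subset T^*\cM|_\cS\otimes\R^n$, and let $L>0$. There is a compact set $\cK'\subset\{\det>0\}$ with the following property. Let $G:\cS\to\R^n$ be smooth with $|dG|\le L$, let $\Phi$ be a smooth section with values in $\cK$, and suppose that $\Phi^\parallel=dG$ on a relatively open set $O\subset\cS$. Then for every $\eta>0$ there is a smooth pair $(G',\Phi')$, equal to $(G,\Phi)$ on $O$, such that
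\[
(\Phi')^\parallel=dG',\qquad \Phi'\in\cK',\qquad|G'-G|<\eta\qquad\text{on }\cS.
\]
\end{lemma}

\begin{proof}
Fix a finite atlas, a unit normal field $\nu$ on each chart, and a subordinate partition of unity. They give a decomposition
\[
dG-\Phi^\parallel=\sum_{j=1}^N w_j\otimes dy_j.
\]
Here $N$ depends only on $\cS$, each $y_j$ is a coordinate function of a chart, and $w_j$ is a smooth $\R^n$-valued function supported in a fixed compact subset of that chart. The $w_j$ vanish on $O$ and are bounded in terms of $\cK$ and $L$. We show how to remove one term $w\otimes dy$.

Let $X=\partial/\partial y$ and $T=\ker dy\subset T\cS$. Write the component of $\Phi X$ orthogonal to $\Phi(T)$ as $\rho e_1$, with $\rho>0$ and $|e_1|=1$. Let $e_2$ be the normalized component of $\Phi\nu$ orthogonal to $\Phi(T\cS)$.

Let $j_0(\theta)=\fint_0^{2\pi}\cos(\theta\cos t)\,dt$ be the Bessel function, and let $\theta_0$ be its first positive zero. Fix a smooth function $\vartheta:[0,\infty)\to[0,\theta_0)$ that vanishes near $0$ and satisfies $1/j_0(\vartheta(\tau))\ge\tau+\frac12$. Set
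\[
\theta=\vartheta(|w|/\rho),\qquad R=\rho/j_0(\theta)\ge|w|+\rho/2.
\]
Let $U_t$ be the rotation of $\R^n$ by the angle $\theta\cos t$ in the plane of $e_1,e_2$, and let $e(t)=U_te_1$. The mean of $Re(t)$ over a period is $\rho e_1$. Hence
\[
P(x,t)=\int_0^t(Re(\tau)-\rho e_1)\,d\tau
\]
is smooth, and periodic in $t$. Define
\[
\Phi_t=\Big(\Id+\rho^{-1}\big(w+(R-\rho)e(t)\big)\otimes e(t)\Big)U_t\Phi.
\]
Both $e_1$ and $e_2$ are orthogonal to $\Phi(T)$, so $\Phi_t=\Phi$ on $T$. Evaluating on $X$ and taking determinants, we find
\[
\Phi_t^\parallel=\Phi^\parallel+(w+Re(t)-\rho e_1)\otimes dy,\qquad
\det\Phi_t=\frac{R+w\cdot e(t)}\rho\det\Phi\ge\frac12\det\Phi.
\]
Moreover, $|\Phi_t|$ is bounded in terms of $\cK$ and $\sup|w|$. Where $w=0$ we have $P=0$ and $\Phi_t=\Phi$.

For $\lambda>0$, let $G_+(x)=G(x)+\lambda^{-1}P(x,\lambda y(x))$ and $\Phi_+(x)=\Phi_{\lambda y(x)}(x)$. This pair is smooth on $\cS$ and equals $(G,\Phi)$ on $O$. The section $\Phi_+$ takes values in a compact subset of $\{\det>0\}$ that depends only on $\cK$ and $\sup|w|$. Finally,
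\[
dG_+-\Phi_+^\parallel=dG-\Phi^\parallel-w\otimes dy+\lambda^{-1}(d_xP)(x,\lambda y).
\]

Apply this construction successively to the $N$ original terms $w_j\otimes dy_j$, taking $\lambda$ large each time. We obtain a pair $(G',\Psi)$, equal to $(G,\Phi)$ on $O$, for which $|G'-G|$ and $|dG'-\Psi^\parallel|$ are as small as we wish. The section $\Psi$ takes values in a compact subset of $\{\det>0\}$ determined by $\cK$ and $L$. Let $\cK'\subset\{\det>0\}$ be a compact neighborhood of that set, and let $\Phi'=dG'\oplus\Psi^\perp$.
\end{proof}

\section{Proof of the main results}

The last assertion of Theorem~\ref{thm:main} follows from \eqref{eq:bounds}. We prove the rest in three steps: (1) sequences of bounded energy have limits in $W^{1,p}_{bc}(\cS)$; (2) the lower bound holds at such limits; (3) smooth recovery sequences exist.

\paragraph{Step 1: the limit is infinite outside $W^{1,p}_{bc}(\cS)$}

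\begin{proposition}\label{prop:step1}
If $f_h\to F$ and $\liminf I_h(f_h)<\infty$, then $F\in W^{1,p}_{bc}(\cS)$.
\end{proposition}

\begin{proof}
By coercivity and Lemma~\ref{lem:compact}, $F\in W^{1,p}(\cS;\R^n)$, and $\hat f_h\rightharpoonup F\circ\pi$ in $W^{1,p}(\Omega_{h_0})$ along a subsequence of bounded energy. The trace of $\hat f_h$ on $\Gamma_{h_0}$ is $f_0(h\xi/h_0)$, which converges uniformly to $F_0\circ\pi$. The trace operator is weakly continuous, so $F=F_0$ on $\partial\cS$.
\end{proof}

\paragraph{Step 2: the lower bound}

\begin{proposition}\label{prop:lower}
If $f_h\to F$ and $F\in W^{1,p}_{bc}(\cS)$, then $\liminf I_h(f_h)\ge I(F)$.
\end{proposition}

\begin{proof}
We restrict $f_h$ to a layer parallel to $\cS$, and then follow the truncation strategy of \cite{AF}, using Corollary~\ref{cor:trunc}.

Let $V\Subset V'$ be concentric coordinate balls in the interior of $\cS$, such that $N\cS$ has an orthonormal frame near $\overline{V'}$. The frame gives coordinates $(x,z)\in V'\times\R^k$ on $\pi^{-1}(V')$, and these identify the tangent space at $(x,z)$ with $T_x\cM$. Write the density at $(x,z)$ as $W(z;\Phi)$, where $\Phi\in T_x^*\cM\otimes\R^n$. The identifications and their inverses are uniformly bounded, so for some $c>0$,
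\begin{equation}\label{eq:coer}
W(z;\Phi)\ge c\big(|\Phi|^p+E(\Phi^\parallel)\big)-\beta.
\end{equation}
We claim that
\begin{equation}\label{eq:local}
\Lambda:=\liminf_{h\to0}\Lambda_h\ge\int_VQW_0(dF),\qquad\text{where}\quad\Lambda_h=\fint_{|z|<h}\int_{V'}W(z;df_h)\,dz.
\end{equation}
Here we may assume that all $f_h$ have finite energy. The claim implies the proposition: sum it over finite families of disjoint balls $V'$, let the balls $V$ exhaust $\cS$ in measure, and use \eqref{eq:vol} and $W\ge0$. To prove the claim, we may pass to a sequence along which $\Lambda_h\to\Lambda<\infty$.

\emph{Choice of a layer.} Choose positive numbers $\e_h\to0$ with $\fint_{|z|<h}\int_{V'}|f_h-F|^p\le\e_h^2$. For almost every $z$, the map $f_h(\cdot,z)$ is in $W^{1,p}(V')$, with derivative $(df_h)^\parallel$. We can therefore choose $|z_h|<h$ such that $u_h=f_h(\cdot,z_h)$ and $\Phi_h=df_h(\cdot,z_h)$ satisfy $du_h=\Phi_h^\parallel$ and
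\[
\int_{V'}\Big(W(z_h;\Phi_h)+\e_h^{-1}|u_h-F|^p\Big)\le\Lambda_h+\e_h.
\]
Thus $u_h\to F$ in $L^p(V')$. By \eqref{eq:coer}, both $\|\Phi_h\|_{L^p}$ and $N(u_h)$ are bounded. In particular, $du_h\rightharpoonup dF$ in $L^p$.

\emph{Comparison with the mid-surface.} For $R>0$ and $x\in V$ let
\[
\delta_h^R(x)=\sup\Big\{\big(QW_0(\Phi^\parallel)-W(z_h;\Phi)\big)_+:\ \Phi\in T_x^*\cM\otimes\R^n,\ |\Phi|\le R\Big\}.
\]
These functions are upper-semicontinuous, and are bounded uniformly in $h$. Fix $x$, and let $\Psi_h\to\Psi$ in the fiber over $x$. Since $W$ is lower-semicontinuous and $QW_0$ is continuous on the fiber,
\[
\liminf W(z_h;\Psi_h)\ge W(0;\Psi)\ge QW_0(\Psi^\parallel)=\lim QW_0(\Psi_h^\parallel).
\]
By compactness, $\delta_h^R(x)\to0$. Dominated convergence gives $\int_V\delta_h^R\to0$.

\emph{Truncation.} Write $H_h=H_{u_h}$. Passing to a subsequence, we may assume that
\[
\kappa_i=\lim_{h\to0}|\{H_h>2^i\}|
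\]
exists for every $i\ge1$. By \eqref{eq:H}, $\sum_i2^i|\{H_h>2^i\}|\le2\int H_h\le C$. Hence $\sum_i2^i\kappa_i<\infty$, and
\begin{equation}\label{eq:levels}
2^i\kappa_i\to0.
\end{equation}

Fix a large $i$, and let $v_h$ be the truncation of $u_h$ at the level $\lambda=2^i$ given by Corollary~\ref{cor:trunc}. The derivatives $dv_h$ are uniformly bounded, and $v_h=u_h$ on at least half of $V$. So a subsequence of $v_h$ converges weakly-$*$ in $W^{1,\infty}(V)$ to a map $v^i$.

Almost everywhere on the set where $H_h\le2^i$ and $|\Phi_h|\le R$, we have
\[
QW_0(dv_h)=QW_0(\Phi_h^\parallel)\le W(z_h;\Phi_h)+\delta_h^R.
\]
On the rest of $V$, \eqref{eq:bounds} gives $QW_0(dv_h)\le C2^i$. It follows from \eqref{eq:lsc} that
\[
\int_VQW_0(dv^i)\le\Lambda+C2^i(\kappa_i+R^{-p}).
\]
Letting $R\to\infty$,
\begin{equation}\label{eq:vi}
\int_VQW_0(dv^i)\le\Lambda+C2^i\kappa_i.
\end{equation}

Finally, by weak lower-semicontinuity of the norm and H\"older's inequality,
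\[
\int_V|dv^i-dF|\le\liminf_{h\to0}\int_{V\cap\{H_h>2^i\}}(|dv_h|+|du_h|)\le C2^{i/p}\kappa_i+C\kappa_i^{1-1/p}.
\]
By \eqref{eq:levels}, a subsequence of $dv^i$ converges to $dF$ almost everywhere. Fatou's lemma, \eqref{eq:vi} and \eqref{eq:levels} now give \eqref{eq:local}.
\end{proof}

\paragraph{Step 3: the upper bound}

Define
\[
I^+(F)=\inf\Big\{\limsup_{h\to0}I_h(f_h):\ f_h\text{ smooth},\ f_h\to F\Big\}.
\]
The usual diagonal argument shows that the infimum is attained, and that $I^+$ is lower-semicontinuous on $L^p(\cS;\R^n)$. By Lemma~\ref{lem:thick},
\begin{equation}\label{eq:framed}
I^+(G)\le\fint_\cS W(\Phi)\qquad\text{for every framed configuration }(G,\Phi).
\end{equation}

\begin{proposition}\label{prop:upper}
$I^+(F)\le I(F)$ for every $F\in L^p(\cS;\R^n)$.
\end{proposition}

\begin{proof}
We may assume that $I(F)<\infty$. By Proposition~\ref{prop:dense} and the lower-semicontinuity of $I^+$, we may also assume that $F$ is smooth and equals $F_0$ near $\partial\cS$.

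Fix $\e>0$. The function $QW_0(dF)$ is bounded and upper-semicontinuous. Hence there is a continuous function $\omega$ on $\cS$ with
\[
\omega>QW_0(dF),\qquad\int_\cS\omega<\int_\cS QW_0(dF)+\e.
\]

\emph{Finitely many local patterns.} Let $x_0\in\cS$, and choose coordinates around it. By \eqref{eq:env}, there are a map $\varphi\in\cA(Y)$, whose gradient takes values $B_1,\dots,B_l$ on open sets of measures $\theta_1,\dots,\theta_l>0$, and elements $\Psi_i\in\cD$ over $x_0$, such that
\begin{equation}\label{eq:pattern}
\Psi_i^\parallel=dF+B_i,\qquad\sum_i\theta_iW(\Psi_i)<\omega
\end{equation}
at $x_0$. Regard $B_i$ as constant in the coordinates, and extend $\Psi_i$ to a smooth local section with tangential part $dF+B_i$. If $\Delta=\{1\}$, multiply its normal part by $(\det\Psi_i)^{-1/k}$. On a small closed coordinate ball around $x_0$, the sections $\Psi_i$ then take values in $\cD$ and satisfy \eqref{eq:pattern} at all points of $\cS$.

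Over this ball, choose a smooth homotopy of sections $\Psi_i^t$, $0\le t\le1$, from $\Phi_0$ to $\Psi_i$. If $\Delta\ne\R$, choose it with $\det\Psi_i^t>0$. This is possible because the ball is contractible and $GL^+(n)$ is connected.

The interiors of finitely many such balls cover $\cS$. Let $\cK$ be the compact set of all values over $\cS$ of $\Phi_0$ and of the corresponding homotopies. Let $L-1$ be an upper bound for all the functions $|dF|+|B_i|$. The set $\cK$ and the number $L$ are now fixed.

\emph{Inserting the patterns.} Let $\eta>0$. Choose finitely many disjoint small closed cubes in the interior of $\cS$ that cover $\cS$ up to measure less than $\eta$. Each is to lie in one of the chosen balls and to be a cube in the coordinates of that ball. On a cube $y_0+r\overline Y$, add to $F$ the map $r\varphi((y-y_0)/r)$, where $\varphi$ belongs to that ball. Call the resulting Lipschitz map $G_1$.

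On an open set $\cS_1$ of full measure in the union of the cubes, $G_1$ is smooth and $dG_1=\Psi^\parallel$, where $\Psi$ is locally one of the sections $\Psi_i$. The functions $W(\Psi_i)$, the function $\omega$ and the volume densities are uniformly continuous. So if the cubes are small enough, \eqref{eq:pattern} gives
\[
|G_1-F|<\eta,\qquad\int_{\cS_1}W(\Psi)\le\int_\cS\omega+\e.
\]

Choose $\chi\in C_c^\infty(\cS_1;[0,1])$ equal to $1$ on an open set $\cS_2$ with $|\cS\setminus\cS_2|<2\eta$. Set $\Phi_2(x)=\Psi_i^{\chi(x)}(x)$ on the components of $\cS_1$ where $\Psi=\Psi_i$, and $\Phi_2=\Phi_0$ outside $\cS_1$. This is a smooth section with values in $\cK$.

Let $\tilde G_1$ be obtained from $G_1$ by mollifying each inserted map in its coordinates, and let $G_2=\chi G_1+(1-\chi)\tilde G_1$. This map is smooth. For a fine enough mollification, $|G_2-F|<2\eta$ and $|dG_2|\le L$. The pair $(G_2,\Phi_2)$ equals $(G_1,\Psi)$ on $\cS_2$ and $(F_0,\Phi_0)$ near $\partial\cS$. On both of these sets, $\Phi_2^\parallel=dG_2$.

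\emph{Restoring the constraints.} If $\Delta=\R$, let $G=G_2$ and $\Phi=dG_2\oplus\Phi_2^\perp$. Otherwise, let $(G,\Phi)$ be obtained from $(G_2,\Phi_2)$ by Lemma~\ref{lem:corr}. If $\Delta=\{1\}$, also multiply $\Phi^\perp$ by $(\det\Phi)^{-1/k}$.

In each case nothing changes on $\cS_2$ or near $\partial\cS$. The pair $(G,\Phi)$ is a framed configuration with $|G-F|<3\eta$. The section $\Phi$ takes values in a compact subset of $\cD$ that depends only on $\cK$ and $L$. Hence $W(\Phi)\le C_\e$, with $C_\e$ independent of $\eta$, and
\[
\int_\cS W(\Phi)\le\int_{\cS_2}W(\Psi)+2\eta C_\e\le\int_\cS QW_0(dF)+2\e+2\eta C_\e.
\]
Let $\eta\to0$, using \eqref{eq:framed} and the lower-semicontinuity of $I^+$, and then let $\e\to0$.
\end{proof}

Propositions~\ref{prop:step1}--\ref{prop:upper} prove Theorem~\ref{thm:main}. It remains to treat minimizers.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
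Since $I_h(f_0)$ is bounded, so is $I_h(f_h)$. By coercivity and Lemma~\ref{lem:compact}, $d\hat f_h$ is bounded in $L^p$. The traces of $\hat f_h$ on $\Gamma_{h_0}$ are bounded, so the Poincar\'e inequality on the fixed domain $\Omega_{h_0}$ bounds $\hat f_h$ in $L^p$. Thus every sequence $h\to0$ has a subsequence along which $f_h\to F$ for some $F$.

Let $G\in L^p(\cS;\R^n)$, with a smooth recovery sequence $g_h$. Along the subsequence,
\[
I(F)\le\liminf I_h(f_h)=\liminf\,(\inf I_h)\le\limsup\,\big(\inf_{C^\infty}I_h\big)\le\lim I_h(g_h)=I(G).
\]
Hence $F$ minimizes $I$. The choice $G=F$ shows that both infima converge to $\min I$ along the subsequence. Since the original sequence was arbitrary, they converge as $h\to0$.
\end{proof}

\section{Discussion}\label{sec:disc}

\paragraph{Analytical issues}

In case (b), the theorem is false for $1<p<2$. The obstruction is cavitation, as in Ball and Murat \cite{BM}. Let $\cS$ be the flat unit disc in $\R^3$, let $\Delta=\R$, and take
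\[
W(\Phi)=|\Phi|^p+|\cof\Phi|^q,\qquad f_0(x,z)=(tx,0),
\]
with $q>1$. Then $W_0(A)=|A|^p+J(A)^q$ is polyconvex, so $I(F_0)\ge t^{2q}$. Fill $\cS$, up to a null set, with disjoint discs $B(x_i,r_i)$ of radii less than $h$, and on each of them set
\[
f_h(x,z)=\Big(tx_i+tr_i\frac{x-x_i}{|x-x_i|},\,0\Big).
\]
Then $f_h\in W^{1,p}_{bc}(\Omega_h)$ and $f_h\to F_0$. The derivative $df_h$ has rank one, so $I_h(f_h)=2t^p/(2-p)$. For large $t$ this is less than $I(F_0)$. In our proof, $p\ge2$ is used in the last part of Theorem~\ref{thm:trunc}, where the minors of smooth approximations must converge in $L^1$.

The restriction $m=2$ in case (b) comes from the filling argument. We do not know whether there is a truncation theorem in higher dimensions that controls minors of several orders independently.

\paragraph{Boundary conditions}

Theorem~\ref{thm:main} also holds if the boundary condition is dropped from both $I_h$ and $I$, as in \cite{AM08}. Step 2 does not use it. In Proposition~\ref{prop:dense}, one extends $F$ to a neighborhood $V'$ of $\cS$ by a bi-Lipschitz reflection, applies Corollary~\ref{cor:trunc} with $\cS\subset V\Subset V'$, and mollifies. In Lemma~\ref{lem:thick} and Step 3, one omits the requirements near $\partial\cS$.

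If $\Delta=\R$, $E=|\cdot|^p$ and $W\le C(1+E)$ everywhere, as in \cite{KM}, the datum need not be smooth. Let $f_0(\xi)=F_0(\pi\xi)+r_0(\xi)$, where $F_0$ and the section $r_0$ of $N^*\cS\otimes\R^n$ are of class $W^{1,p}$. Steps 1 and 2 are unchanged, except that the traces converge in $L^p$. For $F\in W^{1,p}_{bc}(\cS)$ and $r\in r_0+C_c^\infty$, the map $f(\xi)=F(\pi\xi)+r(\xi)$ is admissible, and $I_h(f)\to\fint_\cS W(dF\oplus r)$ by dominated convergence. This integral is continuous in $r\in L^p$. The measurable selection and relaxation arguments of \cite[Section 4, Step 3]{KM}, which use neither homogeneity nor the Lipschitz condition, then give the upper bound. The recovery sequences are in general no longer smooth.

\paragraph{Modeling issues}

The limit depends only on the restriction of $W$ to $\cS$, although we have not assumed homogeneity over fibers. Thus a continuous, $h$-independent variation of the material across the thickness does not affect the membrane energy. The different limits found in \cite{BFF} arise when the density depends on the rescaled variable $\xi/h$, and we do not treat that case.

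Under either determinant constraint, our recovery sequences of finite energy consist of smooth immersions. By Corollary~\ref{cor:main}, any gap between the smooth and the Sobolev infima of $I_h$ vanishes as $h\to0$. The immersions need not be injective, and we do not address global non-interpenetration.

\appendix

\section{Lipschitz discs of small area}\label{app:disc}

We prove Proposition~\ref{prop:LS} from two classical facts.
\begin{itemize}
\item \emph{The Douglas--Rad\'o theorem} \cite{Law,DHS}. A rectifiable Jordan curve in $\R^n$ bounds a continuous map $X:\D\to\R^n$ that is harmonic and weakly conformal in the interior and maps $\partial\D$ homeomorphically onto the curve. Its area is at most that of any Lipschitz disc that maps $\partial\D$ homeomorphically onto the curve.
\item A smooth Riemannian closed disc of non-positive Gaussian curvature is a CAT(0) space in its length metric. This follows from \cite{ABB}, whose condition on the boundary is vacuous in dimension two, and from the Cartan--Hadamard theorem \cite[II.4.1]{BH}. In particular, geodesics are unique, and the distance between two constant-speed geodesics is convex.
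\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:LS}]
We may assume that $\gamma$ is injective. Otherwise, apply the result to $z\mapsto(u(z),\e z)\in\R^{n+2}$, project to $\R^n$, and let $\e\to0$. Let $\ell\le2\pi L$ be the length of $\gamma$, and let $X$ be a Douglas--Rad\'o disc that traverses the curve in the same direction as $\gamma$.

For $r<1$, the map $X_r(z)=(X(rz),(1-r)z)$ is a smooth conformal harmonic immersion of $\D$. The metric it induces therefore has non-positive curvature. As $r\to1$, $\Area(X_r)\to\Area(X)$. By the Poisson formula, $X(r\,\cdot)|_{\partial\D}$ is an average of rotations of $X|_{\partial\D}$. Hence the boundary length $\ell_r$ of $X_r$ is at most $\ell+2\pi(1-r)$.

Equip $\D$ with the induced length metric. Let $\eta_r:\partial\D\to\partial\D$ be a positively oriented parametrization of constant speed for this metric, and let $o=\eta_r(1)$. For $\zeta\in\partial\D$ and $0\le s\le1$, let $c_r(s\zeta)$ be the point at the fraction $s$ of the geodesic $[o,\eta_r(\zeta)]$. By convexity of the distance, $c_r$ is $C\ell_r$-Lipschitz from the Euclidean disc to this metric.

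We claim that almost every point has at most one preimage under $c_r$. If $x\ne o$ has two, then $x$ lies on the geodesics from $o$ to two distinct boundary points $x_1,x_2$. The path $P=[x_1,x]\cup[x,x_2]$ meets every path in $\D$ that joins the two arcs of $\partial\D\setminus\{x_1,x_2\}$. Hence, for at least one of these arcs, all geodesics from $o$ to its points meet $P$. By uniqueness of geodesics, they all pass through $x$. So $x$ has infinitely many preimages, and by the area formula such points form a null set. This proves the claim.

It follows that $X_r\circ c_r$ is $C\ell_r$-Lipschitz and has area at most $\Area(X_r)$. Along a sequence $r\to1$, these maps converge uniformly to a $CL$-Lipschitz map $w_1:\D\to\R^n$ with $\Area(w_1)\le\Area(u)$. Its boundary values are a uniform limit of the homeomorphisms $X\circ\eta_r$, so they traverse the curve once, monotonically.

It remains to correct the boundary parametrization. Let $\sigma:\R\to\R^n$ be the $\ell$-periodic arclength parametrization of the curve. Write
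\[
\gamma(e^{i\theta})=\sigma(s_0(\theta)),\qquad w_1(e^{i\theta})=\sigma(s_1(\theta)),
\]
where $s_j$ is non-decreasing, $s_j(\theta+2\pi)=s_j(\theta)+\ell$, and $s_j(0)\in[0,\ell]$. The increments of $s_j$ are lengths of arcs of the two parametrized curves, so both functions are $CL$-Lipschitz. Also, $|s_0-s_1|\le2\ell$. The homotopy $\sigma((1-t)s_1+ts_0)$ is therefore $CL$-Lipschitz. It has zero area because its image is the curve. Attach it to $w_1$ along an annulus and rescale to obtain $w$.
\end{proof}

\section{On the quasiconvex envelope}\label{app:qc}

We prove Lemma~\ref{lem:env}. The argument for \eqref{eq:env} follows Fonseca \cite{Fon} and Anza Hafsa and Mandallena \cite{AM09}. The upper bound uses wrinkling as in Pipkin \cite{Pip}, with stretches adapted to $E$.

\begin{proof}[Proof of Lemma~\ref{lem:env}]
Denote the right-hand side of \eqref{eq:env} by $Z(A)$. By Vitali's covering theorem, every bounded open set is, up to a null set, a disjoint union of translated and scaled copies of a given open convex polytope. Copying test maps to these sets shows that $Y$ may be replaced by any such polytope. In particular, $Z$ does not depend on the coordinates. Copying test maps into the open sets on which $\nabla\varphi$ is constant gives
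\begin{equation}\label{eq:ZZ}
Z(A)\le\fint_YZ(A+\nabla\varphi)\qquad\text{for }\varphi\in\cA(Y).
\end{equation}

\emph{$Z$ is finite.} We use induction on $\dim\ker A$. If $A$ is injective, it extends to a map of determinant one, so $Z(A)\le W_0(A)<\infty$. Otherwise, choose linear coordinates whose first basis vector lies in $\ker A$, and a unit vector $\nu$ orthogonal to the image of $A$. Apply \eqref{eq:ZZ} to $\varphi(y)=(1-\sum_i|y_i|)_+\,\nu$ on the polytope $\{\sum_i|y_i|<1\}$. The values of $A+\nabla\varphi$ are $A+\nu\otimes g$ with $g\in\{\pm1\}^m$. Their kernels $\ker A\cap g^\perp$ have smaller dimension, which completes the induction.

\emph{$Z=QW_0$.} Let $A=\theta A_1+(1-\theta)A_2$, with $A_1-A_2=c\otimes g$ and $0<\theta<1$. Let $\sigma\ge0$ be a periodic sawtooth function with slopes $1-\theta$ and $-\theta$. On the unit cube, the maps
\[
\varphi_j(y)=c\,\min\big\{j^{-1}\sigma(jg\cdot y),\ \dist(y,\R^m\setminus Y)\big\}
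\]
belong to $\cA(Y)$, and their gradients lie in a finite set independent of $j$. Letting $j\to\infty$ in \eqref{eq:ZZ} gives $Z(A)\le\theta Z(A_1)+(1-\theta)Z(A_2)$. Thus $Z$ is finite and rank-one convex, hence continuous on each fiber.

Piecewise affine approximation now extends \eqref{eq:ZZ} to smooth compactly supported $\varphi$, so $Z$ is quasiconvex. We have $Z\le W_0$, and by the definition of $Z$, every continuous quasiconvex function below $W_0$ is below $Z$. Hence $Z=QW_0$.

\emph{Upper-semicontinuity.} If $A\oplus r\in\cD$, then $r$ extends to a continuous function $r(A')$ of $A'\in T^*\cS\otimes\R^n$ near $A$, with $A'\oplus r(A')\in\cD$. For $\Delta=\{1\}$ this is achieved by rescaling the normal part. Since $W|_\cD$ is continuous, $W_0$ is upper-semicontinuous. In a chart, $Z$ is an infimum of finite convex combinations of translates of $W_0$, so it is upper-semicontinuous too.

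\emph{The bounds.} The function $\alpha E-\beta$ is polyconvex, hence quasiconvex. It lies below $W_0$, because $E(A\oplus r)\ge E(A)$. This gives the lower bound in \eqref{eq:bounds}.

For the upper bound, write $A=\sum_i s_i\,u_i\otimes e_i$, with orthonormal systems $(u_i)$, $(e_i)$ and $s_1\ge\dots\ge s_m\ge0$. If $t_i\ge s_i$ and $t_i>0$, then rank-one convexity, applied to one coefficient at a time, gives
\[
Z(A)\le\max_\pm W_0\Big(\sum_i\pm t_i\,u_i\otimes e_i\Big).
\]
Each map on the right extends to a map $\Phi$ with $\det\Phi=1$, whose remaining $k$ singular values all equal $t_*=(t_1\cdots t_m)^{-1/k}$. By the growth assumption, it suffices to choose the $t_i$ so that $E(\Phi)\le C(1+E(A))$.

In case (a), take $t_i=\max(s_i,1)$. Then $t_*\le1$ and $|\Phi|\le C(1+|A|)$. In case (b), take
\[
t_1=\max(s_1,1),\qquad t_2=\max\big(s_2,\ t_1^{-1/(n-1)}\big).
\]
Then $t_1t_2\ge t_1^{(n-2)/(n-1)}$, so $t_*\le t_1^{-1/(n-1)}\le t_2\le t_1$. Consequently,
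\[
|\Phi|\le Ct_1,\qquad J(\Phi)\le Ct_1t_2\le C\big(1+J(A)+t_1^{(n-2)/(n-1)}\big).
\]
Since $q(n-2)/(n-1)\le p$, we obtain $E(\Phi)\le C(1+E(A))$.
\end{proof}

\end{document}
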